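# Cox regression with error-prone covariates and no auxiliary data

Claude

*Autonomous unpublished manuscript*

**Key words:** Measurement Error; Survival Analysis; Identification; Negative Control; Proportional Hazards Model

## Abstract

Error in a measured covariate biases estimated hazard ratios. Corrections for the Cox model ordinarily require a known error distribution, a validation sample, replicate measurements or an instrument. We determine when none of these is needed. Suppose that a covariate affecting the hazard is measured once, with independent additive error, and that the covariate distribution, the error distribution and the baseline hazard are all unrestricted. We show that the regression coefficients are identified except in exactly one case: the relative risk is gamma distributed and independent of the error-free covariates. Outside that case, under an exponential moment condition, an explicit estimator is root-$n$ consistent and asymptotically normal. It involves no smoothing or deconvolution. We also treat several error-prone covariates, and censoring that depends on the true covariates. The argument adapts the location-shift device of regression-based proximal causal inference, with follow-up time in the role of the negative control exposure.

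## 1 Introduction

Cohort studies often relate a baseline characteristic to the time until a clinical event, usually through the Cox model [1]. Many such characteristics, including blood pressure, dietary intake and serum biomarkers, are recorded with substantial error. Using the recorded value in place of the true one distorts its own coefficient and those of the other covariates [2]. As a running illustration, consider a study of stroke in which blood pressure was read once at enrollment and the reliability of the reading is unknown.

Established corrections draw on additional information [3]. Corrected scores use a known error distribution [4, 5], or one estimated from validation or replicate data [6]. Huang and Wang [7] leave the covariate and error distributions unspecified but need replicates. Song and Wang [8] use an instrument. None of these methods applies to the stroke study.

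For linear regression, Reiersøl [9] established what can be learned without such information: a nonzero slope is identified unless the true covariate is normal and an error term has a normal component. Schennach and Hu [10] obtained a counterpart for nonlinear regression with an additive disturbance. These theorems do not cover the Cox model, whose response is censored and is subject to an unknown transformation.

Other approaches try to recover the error distribution first. Bertrand et al. [11] assume normal error and a bounded covariate. Delaigle and Hall [12] assume symmetric error and a covariate with no symmetric component. The closest identification result is that of Gassiat et al. [13], which recovers a dependent pair of variables from arbitrary noise with independent components. It can be applied to a covariate and a follow-up time, but only within a class of distributions with lighter than normal tails, and the accompanying density estimators converge at logarithmic rates.

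To our knowledge, two questions have therefore remained open. When are Cox coefficients identified from a single measurement if neither distribution is restricted? Can they then be estimated at the parametric rate?

In this article we answer both, using an idea that Li, Linderman, Shi and Tchetgen Tchetgen [14] developed for unmeasured confounding. Section 2 reviews it. Section 3 gives a necessary and sufficient condition for identification with one error-prone covariate, together with a root-$n$ estimator. Section 4 treats several error-prone covariates, and Section 5 allows censoring to depend on their true values. All proofs are in the Supplementary Material.

## 2 Review of the location-shift argument for additive hazards

Li et al. [14] consider an exposure $A$, an unmeasured confounder $U$ and the hazard $\beta_0(t)+\beta_AA+\beta_UU$. They assume that $U=m(A,Z)+e$, where $Z$ is a negative control exposure and $e$ is independent of $(A,Z)$. Integrating out $e$ gives

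$$P(T>t\mid A,Z)=\exp\Big\{-\int_0^t\beta_0(r)\,dr-t\beta_AA-t\beta_Um(A,Z)\Big\}\,E(e^{-t\beta_Ue}).$$

A regression of a negative control outcome supplies $m$ up to a linear transformation.

We use two features of this argument. First, an exponential turns an independent location shift into a separate factor. That factor joins the unspecified baseline, so the distribution of $e$ never has to be estimated. Second, the coefficients are recovered by contrasting levels of a variable that changes the distribution of $U$ but leaves the factor unchanged.

In the Cox model the survival function is not exponential in $U$, and the first step fails. Song et al. [15] restore it approximately for rare events. The Cox *hazard*, however, is exactly exponential in $U$. We therefore place the location shift on the measurement given $U$ and factorize the hazard. That factorization also underlies corrected scores [4–7], where the factor is known or is handled with additional measurements. We treat it as a second unspecified baseline. The contrast that removes it comes from follow-up time, because high-risk subjects leave the risk set first while the distribution of their measurement errors stays the same.

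## 3 A single error-prone covariate

Let $A$ be a possibly empty vector of error-free covariates. Let $U\in\mathbb R^p$ be the true value of the remaining covariates and $W$ its measurement. Results 2A and 3A concern $p=1$, but the definitions apply to any $p$. Write

$$X=(A,U),\qquad X^*=(A,W),\qquad \theta=(\beta,\gamma),\qquad V=\exp(\theta^TX).$$

We call $V$ the relative risk. For an event time $T$ and a censoring time $C$, put $T^*=\min(T,C)$, $\Delta=1(T\le C)$, $Y(t)=1(T^*\ge t)$ and $N(t)=\Delta1(T^*\le t)$. We observe $n$ independent copies of $(T^*,\Delta,A,W)$, with follow-up ending at $\tau<\infty$.

**Assumption 1 (Proportional hazards).** *For $0\le t\le\tau$,*

$$P(T>t\mid X)=\exp\{-\Lambda(t)V\},\tag{1}$$

*where $\Lambda$ is continuous and nondecreasing, with $\Lambda(0)=0<\Lambda(\tau)<\infty$. No nonzero linear combination of $A$ is constant.*

The joint distribution of $(A,U)$ is unrestricted. In particular, $U$ may be discrete or continuous.

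**Assumption 2 (Location-shift model for $W$).** *$W=U+\epsilon$, where $\epsilon$ is independent of $(X,T,C)$ and otherwise unrestricted.*

This is the classical error model. In the stroke study it permits skewed errors and a constant calibration offset. It excludes errors whose spread grows with true blood pressure.

**Assumption 3 (Conditionally independent censoring).** *$C$ is independent of $(T,U)$ given $A$, with $C\le\tau$ and $P(C=\tau\mid A)>0$ almost surely.*

**Assumption 4 (Relevance).** *$\gamma^TU$ is not almost surely a function of $A$.*

Assumption 4 says that $U$ carries prognostic information beyond $A$. The hypothesis $\gamma=0$ needs no correction, since under it the ordinary Cox model in $(A,W)$ is correctly specified.

### 3.1 Removing the error distribution

Let $M(s)=E\exp(s^T\epsilon)$. Whenever the expectations exist, Assumptions 1–3 give

$$E\{e^{s^TW}dN(t)\mid A\}=\frac{M(s)}{M(s+\gamma)}\,E\{e^{s^TW}e^{\theta^TX^*}Y(t)\mid A\}\,d\Lambda(t).\tag{2}$$

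Both expectations in (2) involve only observed variables. The error contributes a function of $s$ alone, and the baseline hazard a function of $t$ alone.

One consequence concerns the Schoenfeld residuals [16] for $W$. At the true $\theta$, their limiting mean is $E(\epsilon)-\nabla\log M(\gamma)$ at every event time. The naive analysis chooses the coefficient that makes this mean zero. Equation (2) suggests choosing the coefficient that makes it *constant in time*.

For example, take a binary $U$ and no $A$, and let $\ell(t)$ be the log odds of $U=1$ among subjects at risk. At a candidate value $\tilde\gamma$, the mean residual is

$$\operatorname{expit}\{\gamma+\ell(t)\}-\operatorname{expit}\{\tilde\gamma+\ell(t)\}+\text{constant}.$$

Since $\ell(t)$ ranges over an interval, this is constant only if $\tilde\gamma=\gamma$.

To handle arbitrary covariate distributions, we compare characteristic functions instead of means. For $\xi=(u,v,\omega)$ write $\xi^\circ=(0,0,\omega)$ and

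$$e_\xi(t,X^*)=\exp\{i(ut+v^TA+\omega^TW)\}.$$

For a candidate $\tilde\theta=(\tilde\beta,\tilde\gamma)$, define

$$Q_{\tilde\theta}(t,\xi)=E\{Y(t)e^{\tilde\theta^TX^*}e_\xi(t,X^*)\},$$

$$D(\xi)=E\{\Delta\,e_\xi(T^*,X^*)\},\qquad R_{\tilde\theta}(\xi)=E\Big\{\Delta\,\frac{Q_{\tilde\theta}(T^*,\xi)}{Q_{\tilde\theta}(T^*,0)}\Big\}.$$

Here $D$ describes the observed events, and $R_{\tilde\theta}$ describes the events predicted from the risk sets. Our estimating function is

$$\Psi(\tilde\theta,\xi)=D(\xi)R_{\tilde\theta}(\xi^\circ)-R_{\tilde\theta}(\xi)D(\xi^\circ).\tag{3}$$

A superscript $0$ denotes the same quantity computed with $X$ in place of $X^*$.

**Result 1.** *Suppose Assumptions 1 and 2 hold and $C$ is independent of $T$ given $X$. If $E\exp(\tilde\theta^TX^*)<\infty$, then*

$$\Psi(\tilde\theta,\xi)=\frac{M(i\omega)M(\tilde\gamma+i\omega)}{M(\tilde\gamma)}\,\Psi^0(\tilde\theta,\xi).\tag{4}$$

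*If this moment is finite at $\tilde\theta=\theta$, then $\Psi(\theta,\xi)=\Psi^0(\theta,\xi)=0$ for every $\xi$.*

Measurement error therefore only multiplies the estimating function by a factor, and that factor is nonzero near $\omega=0$.

### 3.2 Identification

We call $\theta$ *identified* if every model that satisfies Assumptions 1–3 and produces the same observed distribution has the same coefficients. The competing model may have any baseline hazard, covariate distribution and error distribution. The exceptional case is

$$V\text{ has a gamma distribution and is independent of }A.\tag{G}$$

**Result 2A.** *Let $p=1$, and suppose Assumptions 1–4 hold.*

*(i) If (G) fails, then $\theta$ is identified. Moreover, the distribution of $(A,U)$ and the function $\Lambda$ are identified up to a translation of $U$ and the corresponding rescaling of $\Lambda$.*

*(ii) If (G) holds, then for every $c>1$ there is a model with coefficients $c\theta$ and the same observed distribution.*

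This result imposes no moment, support, symmetry or smoothness conditions on $U$ or $\epsilon$. Their characteristic functions may have zeros. In contrast with linear regression, a normal covariate with normal error causes no failure.

Condition (G) forces survival to be independent of $A$. Hence **$\theta$ is identified whenever survival during follow-up is associated with an error-free covariate**, such as age in the stroke study.

The exception reflects a familiar property of gamma frailty: selection changes its scale but not its shape [17]. Under (G), the distribution of $U$ among survivors is simply translated over time. Follow-up then does not reveal how much of the spread of $W$ belongs to $U$.

Result 2A also applies to confounding. Suppose $A_1$ is a treatment, and consistency, positivity and exchangeability hold given the other components of $X$. The survival curve under treatment $a_1$ is then $E\exp\{-\Lambda(t)Ve^{\beta_1(a_1-A_1)}\}$, which part (i) identifies. One proxy satisfying Assumption 2 suffices, and events need not be rare.

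### 3.3 Estimation

**Assumption 5 (Moments).** *$\theta$ is interior to a known compact convex set $\Theta$, and $E\exp(2\tilde\theta^TX^*)<\infty$ for all $\tilde\theta$ in an open set containing $\Theta$.*

Fix a nondegenerate normal distribution $\Pi$ for $\xi$. Write $\langle f,g\rangle=\operatorname{Re}\int f\bar g\,d\Pi$ and $\|f\|^2=\langle f,f\rangle$. Algorithm 1 is a minimum-distance procedure for a continuum of moment conditions, in the manner of Carrasco and Florens [18].

> **Algorithm 1. Cox regression from a single error-prone measurement**
>
> 1. At each event time compute $\widehat Q_{\tilde\theta}(t,\xi)=n^{-1}\sum_jY_j(t)e^{\tilde\theta^TX_j^*}e_\xi(t,X_j^*)$.
> 2. Compute $\widehat D(\xi)=n^{-1}\sum_j\Delta_je_\xi(T_j^*,X_j^*)$ and $\widehat R_{\tilde\theta}(\xi)=n^{-1}\sum_j\Delta_j\widehat Q_{\tilde\theta}(T_j^*,\xi)/\widehat Q_{\tilde\theta}(T_j^*,0)$.
> 3. Substitute these into (3) to obtain $\widehat\Psi$. Return a minimizer $\widehat\theta$ of $\|\widehat\Psi(\tilde\theta,\cdot)\|^2$ over $\Theta$.

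**Result 3A.** *Let $p=1$. Suppose Assumptions 1–5 hold and (G) fails. Let $\dot\Psi$ be the gradient of $\Psi$ at $\theta$. Then the matrix $H=\langle\dot\Psi,\dot\Psi^T\rangle$ is nonsingular, and*

$$\sqrt n(\widehat\theta-\theta)=-H^{-1}\frac1{\sqrt n}\sum_{j=1}^n\langle\dot\Psi,\zeta_j\rangle+o_p(1),\tag{5}$$

*where the $\zeta_j$, defined in (S8), are independent, identically distributed, centered and square integrable. In particular, $\widehat\theta$ is root-$n$ consistent and asymptotically normal.*

Under Assumptions 1–5 with $p=1$, root-$n$ estimation is thus possible at every distribution at which $\theta$ is identified.

## 4 Multiple error-prone covariates

When $p>1$, some combination of the covariates may be unrelated to both the relative risk and $A$. Selection then leaves it unchanged, as it does the error. Call a vector $d\ne0$ *inert* if, for every $s\in\mathbb R^p$ and $u\in\mathbb R$, the ratio

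$$\frac{E(e^{s^TU+ud^TX}\mid V,A)}{E(e^{s^TU}\mid V,A)}\tag{6}$$

is almost surely constant.

**Result 2B.** *Suppose Assumptions 1–4 hold and $U$ has an everywhere finite moment generating function. Then $\theta$ is identified for every error distribution with an everywhere finite moment generating function if and only if there is no inert vector.*

The components of $\epsilon$ may be arbitrarily dependent. Taking $s=0$ in (6) shows that $d^TX$ is independent of $(V,A)$ when $d$ is inert. An observable sufficient condition for identification is therefore that no nonzero linear combination of $(A,W)$ is independent of $(T^*,\Delta,A)$.

If $X$ is multivariate normal and $p\ge2$, an inert vector exists: choose $d^TX$ uncorrelated with $(\log V,A)$. Reiersøl's normal exception thus reappears once two covariates are mismeasured.

For estimation we use a somewhat stronger condition.

**Assumption 6B (Joint relevance).** *Condition (G) fails, and there is no $d\ne0$ for which $E(d^TX\mid V,A)$ or $E(e^{d^TX}\mid V,A)$ equals a finite constant.*

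**Result 3B.** *For any $p$, the conclusions of Result 3A hold under Assumptions 1–5 and 6B.*

## 5 Censoring that depends on the true covariates

In the stroke study, subjects with high true blood pressure may drop out sooner. Result 1 already allows this, so Algorithm 1 needs no change.

**Assumption 3\* (Censoring given the true covariates).** *$C$ is independent of $T$ given $X$, with $C\le\tau$ and $P(C=\tau\mid X)>0$ almost surely.*

**Assumption 6C (Relevance of follow-up time).** *$U$ is bounded, and there is no $d\ne0$ for which $E(d^TX\mid A=a,T^*\ge t)$ is constant almost everywhere with respect to $d\Lambda(t)\,P(da)$.*

When $\epsilon$ has a mean, the second requirement says that $A$ and the fitted values $E(W\mid A,T^*\ge t)$ are not collinear. It is the analogue of the first-stage relevance condition in [14]. For $p=1$, it holds as soon as the mean reading among subjects at risk changes over event times within levels of $A$.

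**Result 3C.** *For any $p$, the conclusions of Result 3A hold under Assumptions 1, 2, 3\*, 5 and 6C.*

## 6 Discussion

Measurement error makes hazards nonproportional in the recorded covariate [2], and nonproportionality can identify a frailty that is independent of the regressors [19]. Here $U-E(U\mid W)$ need not be independent of $W$, so that theory does not apply directly. Our results show that selection over time nevertheless separates a covariate from its error.

The work has several limitations. First, identification rests on proportional hazards in the true covariates and on error that is independent of them. A truly time-varying coefficient could be mistaken for measurement error, so replicates remain valuable when available. Second, the limit theory is pointwise. We expect poor precision near (G), near $\gamma=0$, and when events are rare. We have not studied efficiency or finite-sample performance. Third, for $p>1$, Result 2B characterizes identification over a class of error distributions. It does not decide the question for each fixed error distribution when an inert vector exists. Finally, Result 2A allows errors with no exponential moments, and the best rate of estimation in that case remains open.

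---

# Supplementary Material

## S1 Proofs

Write $E_a$ for expectation given $A=a$, and let $J=(0,\Lambda(\tau))$. We use two classical uniqueness facts.

- A signed measure on $(0,\infty)$ is determined by its Laplace transform on an open interval of absolute convergence.
- A function that is holomorphic on $\operatorname{Re}z>0$, continuous on $\operatorname{Re}z\ge0$ and zero on a segment of the imaginary axis is identically zero. This follows from Schwarz reflection. We call it *boundary uniqueness*.

### S1.1 Proof of Result 1

By Assumption 2,

$$D(\xi)=M(i\omega)D^0(\xi),\qquad Q_{\tilde\theta}(t,\xi)=M(\tilde\gamma+i\omega)Q^0_{\tilde\theta}(t,\xi).$$

Hence $R_{\tilde\theta}(\xi)=M(\tilde\gamma+i\omega)R^0_{\tilde\theta}(\xi)/M(\tilde\gamma)$. The points $\xi$ and $\xi^\circ$ share the same $\omega$, so (4) follows.

Assumption 1 and independent censoring given $X$ imply

$$E\{\Delta f(T^*,X)\}=\int_0^\tau E\{f(t,X)VY(t)\}\,d\Lambda(t)$$

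for integrable $f$. Apply this first with $f=e_\xi$ and then with $f=Q^0_\theta(t,\xi)/Q^0_\theta(t,0)$. Both $D^0(\xi)$ and $R^0_\theta(\xi)$ equal $\int Q^0_\theta(t,\xi)\,d\Lambda(t)$, so $\Psi^0(\theta,\cdot)=0$. The same identity conditional on $A$, with $f=e^{s^TU}$, gives (2). ∎

### S1.2 A characterization of the gamma case

Let $g$ be a real function of $X$ with $E_a(|g|Ve^{-xV})<\infty$ for all $x>0$. For $z\ge0$ define

$$\mu_a(z,x)=\frac{E_a(gV^{z+1}e^{-xV})}{E_a(V^{z+1}e^{-xV})},\qquad \rho_a(z,x)=\frac{E_a(V^{z+2}e^{-xV})}{E_a(V^{z+1}e^{-xV})}.$$

**Lemma S1.** *Let Assumption 4 hold. Suppose that one of the following holds for $z=0,1,2$ and almost every $(x,a)$ with $x\in J$:*

*(a) $\mu_a(z,x)=\kappa(z)r(x)$, with $\kappa$ and $r$ positive;*

*(b) $\mu_a(z,x)=\kappa(z)+r(x)$.*

*If (G) fails, then $r$ is almost everywhere constant and $E(g\mid V,A)$ is almost surely constant.*

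*Proof.* The function $\mu_a$ is smooth in $x$. By Fubini's theorem we may take $r$ smooth, and the assumed identity then holds for all $x\in J$ and almost every $a$. Differentiation gives

$$\partial_x\mu_a(z,x)=-\rho_a(z,x)\{\mu_a(z+1,x)-\mu_a(z,x)\}.$$

Therefore

$$f(x)=q(z)\rho_a(z,x),\qquad z=0,1.\tag{S1}$$

In case (a), $f=-r'/r$ and $q(z)=\kappa(z+1)/\kappa(z)-1$. In case (b), $f=-r'$ and $q(z)=\kappa(z+1)-\kappa(z)$.

Suppose $f\equiv0$. Then $r$ is constant, and $\mu_a(0,x)$ equals a constant $g_0$. Thus $E_a\{(g-g_0)Ve^{-xV}\}=0$ on $J$. Uniqueness of Laplace transforms gives $E(g\mid V,A)=g_0$.

Suppose instead that $f\not\equiv0$. We show that (G) holds. By (S1), $q(0)$ and $q(1)$ are nonzero, so

$$\rho_a(0,x)=-\partial_x\log E_a(Ve^{-xV})$$

does not depend on $a$. The measures $v\,P(V\in dv\mid A=a)$ are therefore proportional to one another. Dividing by $v$ and normalizing shows that $V$ is independent of $A$. We now drop the subscript $a$.

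By Assumption 4, $V$ is nondegenerate, so the Cauchy–Schwarz inequality gives $\rho(1,x)>\rho(0,x)$. By (S1), $\rho(1,x)=(1+c)\rho(0,x)$ for a constant $c>0$. Consequently

$$\partial_x\rho(0,x)=-\rho(0,x)\{\rho(1,x)-\rho(0,x)\}=-c\,\rho(0,x)^2.$$

Thus $\rho(0,x)=1/\{c(x+b)\}$ for some $b$, and $E(Ve^{-xV})$ is proportional to $(x+b)^{-1/c}$ on $J$. Inverting the transform shows that $V$ has a density proportional to $v^{1/c-2}e^{-bv}$ on $(0,\infty)$. Integrability forces $1/c>1$ and $b>0$, which is (G). ∎

### S1.3 Proof of Result 2A

**Part (i).** Mark the quantities of a competing model with tildes. Put $L_a(s,x)=E_a(e^{s^TU-xV})$, and define $\tilde L_a$ in the same way from $(\tilde U,\tilde V)$.

*Step 1: a relation between the models.* This step holds for any $p$. Under Assumptions 1–3, the observed distribution determines $P(T>t\mid A)$ by the conditional Kaplan–Meier formula. It also determines the law of $W$ given $(A,T>t)$, which equals its law given $(A,T^*\ge t)$. Hence, for almost every $a$ and all $\omega$ and $t\le\tau$,

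$$M(i\omega)L_a\{i\omega,\Lambda(t)\}=\tilde M(i\omega)\tilde L_a\{i\omega,\tilde\Lambda(t)\}.\tag{S2}$$

The functions $L_a(0,\cdot)$ and $\tilde L_a(0,\cdot)$ are continuous on $[0,\infty)$, equal one at zero, and are smooth with negative derivative on $(0,\infty)$. Taking $\omega=0$ therefore gives $\tilde\Lambda=B\circ\Lambda$, where $B$ is continuous, $B(0)=0$, and $B$ is smooth with $B'>0$ on $J$.

*Step 2: the sign of $\gamma$.* The function $\psi(u)=E\arctan(u+\epsilon)$ is strictly increasing, and

$$\operatorname{Cov}\{\arctan W,1(T>\tau)\mid A\}=\operatorname{Cov}\{\psi(U),e^{-\Lambda(\tau)V}\mid A\}.$$

This covariance has the strict sign of $-\gamma$ wherever $U$ is nondegenerate given $A$. By Assumption 4, that event has positive probability. In the competing model, the same covariance is zero or has the sign of $-\tilde\gamma$. So $\tilde\gamma$ is nonzero and has the sign of $\gamma$. Replacing $W$ by $-W$ if necessary, we take both to be positive.

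*Step 3: continuation.* For $x>0$, the factor $e^{-xV}$ decays faster than any exponential as $U\to\infty$. Hence $L_a(\cdot,x)$ is holomorphic on $\operatorname{Re}s>0$ and continuous on $\operatorname{Re}s\ge0$, without any moment condition. The same holds for $\tilde L_a$.

Characteristic functions are nonzero near the origin. So (S2) gives

$$L_a(s,x)\tilde L_{a'}\{s,B(x')\}=L_{a'}(s,x')\tilde L_a\{s,B(x)\}$$

for small imaginary $s$, all $x,x'\in J$ and almost all $a,a'$. Boundary uniqueness extends this identity to the half-plane. For real $s\ge0$ all four terms are positive, so

$$L_a(s,x)=K(s)\tilde L_a\{s,B(x)\},\tag{S3}$$

where $K(s)>0$ does not depend on $(a,x)$ and $K(0)=1$.

*Step 4: application of the lemma.* We have $\partial_xL_a(s,x)=-e^{\beta^Ta}L_a(s+\gamma,x)$, and similarly in the competing model. Differentiate (S3), and then use (S3) again at $s+\tilde\gamma$:

$$e^{\beta^Ta}L_a(s+\gamma,x)=\frac{K(s)}{K(s+\tilde\gamma)}B'(x)\,e^{\tilde\beta^Ta}L_a(s+\tilde\gamma,x).$$

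Set $s=z\gamma$, $d=\tilde\theta-\theta$ and $g=e^{d^TX}$. Since $e^{z\gamma^TU}=V^ze^{-z\beta^TA}$, the last display becomes

$$\mu_a(z,x)=\frac{K(z\gamma+\tilde\gamma)}{K(z\gamma)}\cdot\frac1{B'(x)}.\tag{S4}$$

As (G) fails, Lemma S1 shows that $B(x)=cx$ for some $c>0$ and that $E(e^{d^TX}\mid V,A)$ is constant.

Because $p=1$ and $\gamma\ne0$, $X$ is a function of $(V,A)$. Thus $d^TX$ is constant. Assumption 4 gives $\tilde\gamma=\gamma$, and Assumption 1 then gives $\tilde\beta=\beta$.

Finally, (S3) at $s=0$ shows that $(A,V)$ and $(A,c\tilde V)$ have the same law. So do $(A,U)$ and $(A,\tilde U+\gamma^{-1}\log c)$, and $\tilde\Lambda=c\Lambda$.

**Part (ii).** Let $V$ have shape $k$ and rate $b$. With $z=i\omega/\gamma$,

$$E\{e^{i\omega W}1(T>t)\mid A\}=M(i\omega)e^{-z\beta^TA}b^{-z}\frac{\Gamma(k+z)}{\Gamma(k)}\{1+\Lambda(t)/b\}^{-k-z}.\tag{S5}$$

Fix $c>1$ and put $\alpha=1/c$. We use a positive stable variable $S$ with $Ee^{-xS}=e^{-x^\alpha}$, a standard device in frailty models [20]. Integrating this transform against $x^{\alpha y-1}$ gives

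$$E(S^{-\alpha y})=\frac{\Gamma(y)}{\alpha\Gamma(\alpha y)},\qquad \operatorname{Re}y>0.$$

Let $F$ have the law of $S^{-\alpha}$ reweighted by its $k$th power. Then

$$E(F^z)=\frac{\Gamma(k+z)\Gamma(\alpha k)}{\Gamma(k)\Gamma\{\alpha(k+z)\}}.$$

Let $\tilde V$ be gamma with shape $\alpha k$ and rate one, and take $A,\tilde V,F,\epsilon$ mutually independent. Define

$$\tilde U=\frac{\alpha\log\tilde V-\beta^TA}{\gamma},\qquad \tilde\epsilon=\epsilon+\frac{\log(F/b)}{\gamma},\qquad \tilde\Lambda=(1+\Lambda/b)^c-1.$$

Then $\tilde V=\exp\{c(\beta^TA+\gamma\tilde U)\}$. Generate the event time from the Cox model with coefficients $c\theta$ and baseline $\tilde\Lambda$, and keep the law of $C$ given $A$. Assumptions 1–4 hold. In this model the left side of (S5) equals

$$M(i\omega)e^{-z\beta^TA}b^{-z}E(F^z)\frac{\Gamma\{\alpha(k+z)\}}{\Gamma(\alpha k)}\{1+\tilde\Lambda(t)\}^{-\alpha(k+z)}.$$

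This is the right side of (S5), so the observed distributions agree. ∎

### S1.4 Proof of Result 2B

**Sufficiency.** The moment generating function of $W$ is finite everywhere. In any competing model it is the product of those of $\tilde U$ and $\tilde\epsilon$, so both are finite as well. Step 1 of Section S1.3, applied with real arguments, gives (S3) for all $s\in\mathbb R^p$, with $K=\tilde M/M$. The derivation of (S4) is unchanged.

Condition (G) fails, because all negative moments of $V$ given $A$ are finite. Lemma S1 therefore gives $B(x)=cx$. Inverting the Laplace transform in (S3) shows that $(V,A)$ and $(c\tilde V,A)$ have the same law. It also shows that the functions

$$h(s)=E(e^{s^TU}\mid V=v,A=a),\qquad \tilde h(s)=E(e^{s^T\tilde U}\mid c\tilde V=v,A=a)$$

satisfy $h(s)=K(s)\tilde h(s)$ for almost every $(v,a)$. By the definitions of $V$ and $\tilde V$,

$$h(s+u\gamma)=(ve^{-\beta^Ta})^uh(s),\qquad \tilde h(s+u\tilde\gamma)=(ve^{-\tilde\beta^Ta}/c)^u\tilde h(s).$$

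Combining the three identities gives

$$e^{u(\tilde\beta-\beta)^Ta}\,\frac{h\{s+u(\tilde\gamma-\gamma)\}}{h(s)}=c^{-u}\frac{K(s+u\tilde\gamma)}{K(s)}.$$

The left side is the ratio (6) with $d=\tilde\theta-\theta$. The right side does not depend on $(v,a)$. If there is no inert vector, it follows that $\tilde\theta=\theta$.

**Necessity.** Let $d=(d_A,d_U)$ be inert. Choose $u\ne0$ such that $\tilde\gamma=\gamma+ud_U\ne0$, and put

$$\tilde\theta=\theta+ud,\qquad w=u\tilde\gamma/|\tilde\gamma|^2,\qquad \tilde U=U-w\,(d^TX).$$

Then $\tilde\theta^T(A,\tilde U)=\theta^TX$. So $(A,\tilde U,T,C)$ satisfies Assumptions 1 and 3 with coefficients $\tilde\theta$.

By (6), $E(e^{s^T\tilde U}\mid V,A)$ is a constant multiple of $E(e^{s^TU}\mid V,A)$. Taking expectations shows that $Ee^{s^T\tilde U}$ is finite and that

$$E(e^{s^TU}\mid V,A)\,Ee^{s^T\tilde U}=E(e^{s^T\tilde U}\mid V,A)\,Ee^{s^TU}.$$

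Let $\epsilon$ be an independent copy of $\tilde U$, and let $\tilde\epsilon$ be an independent copy of $U$. The display says that $U+\epsilon$ and $\tilde U+\tilde\epsilon$ have the same law given $(V,A)$. Both are independent of $(T^*,\Delta)$ given $(V,A)$. The two models therefore have the same observed distribution, although $\tilde\theta\ne\theta$. ∎

### S1.5 Proof of Results 3A–3C

For $p=1$, $X$ is a function of $(V,A)$. Under Assumptions 1 and 4, Assumption 6B then reduces to the failure of (G). Result 3A is thus a special case of Result 3B.

Cover $\Theta$ by the interiors of finitely many closed cubes inside the open set of Assumption 5. Convexity of the exponential shows that $\sup_{\tilde\theta\in\Theta}(1+|X^*|)e^{\tilde\theta^TX^*}$ is square integrable. By Assumption 2, the same holds with $X$ in place of $X^*$. This justifies the differentiations below. Also,

$$Q_{\tilde\theta}(t,0)\ge E\{Y(\tau)e^{\tilde\theta^TX^*}\},$$

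so $Q_{\tilde\theta}(t,0)$ is bounded away from zero on $\Theta\times[0,\tau]$.

Steps 1–3 show that $\theta$ is the only zero of $\Psi$ in $\Theta$ and that $H$ is nonsingular. Steps 4–6 derive (5).

*Step 1: consequences of a second zero or a singular derivative.* As a function of $(u,v)$, $D^0(\xi)$ is the Fourier transform of

$$E_a\{e^{i\omega^TU}VY(t)\}\,d\Lambda(t)P(da).$$

The measure for $R^0_{\theta+d}$ is obtained by inserting the factor $w(t)e^{d^TX}$ into the expectation. The measure for the derivative of $R^0$ at $\theta$ in direction $d$ is obtained by inserting $d^TX-\bar w(t)$. Here

$$w(t)=\frac{E\{VY(t)\}}{E\{e^{d^TX}VY(t)\}},\qquad \bar w(t)=\frac{E\{d^TX\,VY(t)\}}{E\{VY(t)\}}.$$

Suppose $\|\Psi(\theta+d,\cdot)\|=0$ with $\theta+d\in\Theta$. By continuity, $\Psi(\theta+d,\xi)=0$ for every $\xi$. For small $\omega$, both $D^0(\xi^\circ)$ and the factor in (4) are nonzero. Hence $R^0_{\theta+d}(\xi)=k(\omega)D^0(\xi)$ for a continuous function $k$. Uniqueness of Fourier transforms gives

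$$w(t)E_a\{e^{i\omega^TU}e^{d^TX}VY(t)\}=k(\omega)E_a\{e^{i\omega^TU}VY(t)\}.\tag{S6}$$

Suppose instead that $d^THd=0$, so that $d^T\dot\Psi=0$. Since $\Psi^0(\theta,\cdot)=0$, equation (4) gives $d^T\dot\Psi^0=0$ for small $\omega$. The same reasoning yields

$$E_a[e^{i\omega^TU}\{d^TX-\bar w(t)\}VY(t)]=k(\omega)E_a\{e^{i\omega^TU}VY(t)\},\tag{S7}$$

with a different continuous $k$.

By taking rational $\omega$ and using continuity, each identity holds for all small $\omega$ outside a single $d\Lambda\times P$-null set of $(t,a)$. We show that each forces $d=0$.

*Step 2: the setting of Result 3B.* Assumption 3 gives

$$E_a\{f(X)Y(t)\}=P(C\ge t\mid A=a)\,E_a\{f(X)e^{-\Lambda(t)V}\}.$$

The censoring probability is positive and cancels from (S6) and (S7). Put $\omega=y\gamma$, so that $e^{i\omega^TU}=V^{iy}e^{-iy\beta^Ta}$. The last factor also cancels.

Now eliminate $k$ by cross-multiplying the identities at two points $(t,a)$ and $(t',a')$ with $\Lambda(t),\Lambda(t')>0$. Boundary uniqueness extends the resulting identity from $z=iy$ to real $z\ge0$. From (S6) we obtain

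$$w(t)\mu_a\{z,\Lambda(t)\}=\kappa(z),\qquad g=e^{d^TX},$$

and from (S7) we obtain

$$\mu_a\{z,\Lambda(t)\}=\kappa(z)+\bar w(t),\qquad g=d^TX.$$

The map $t\mapsto\Lambda(t)$ carries $d\Lambda$ to Lebesgue measure on $J$ and is one-to-one outside a $d\Lambda$-null set. Lemma S1 therefore applies and shows that $E(g\mid V,A)$ is constant. Assumption 6B gives $d=0$.

*Step 3: the setting of Result 3C.* Put

$$F_{t,a}(z)=E(e^{zd^TX}\mid A=a,T^*\ge t).$$

Since $P(T^*\ge t\mid X)>0$, the largest support point $b(a)$ of $d^TX$ under this conditional law does not depend on $t$. It is finite because $U$ is bounded. Tilting by $e^{md^TX}$ concentrates the law at $b(a)$ as $m\to\infty$. Hence

$$\frac{F_{t,a}(m+z)}{F_{t,a}(m)}\to e^{zb(a)},\qquad \frac{F'_{t,a}(m)}{F_{t,a}(m)}\to b(a).$$

The expectations in (S6) and (S7) are entire functions of $s=i\omega$. After cross-multiplication at two points, the identities therefore extend to all real $s$. Take $s=zd_U-\gamma$, where $d=(d_A,d_U)$. Then $e^{s^TU}V$ equals $e^{zd^TX}$ times a function of $a$.

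Equation (S6) becomes $w(t)F_{t,a}(z+1)/F_{t,a}(z)=\kappa(z)$. Letting $z\to\infty$ shows that $w(t)e^{b(a)}$ is constant. By Fubini's theorem, $w$ and $b$ are each almost everywhere constant. For the functions $F_1,F_2$ at any two nonexceptional points, $F_1/F_2$ then has period one and equals one at zero. Letting $m\to\infty$ through the integers gives

$$\frac{F_1(z)}{F_2(z)}=\frac{F_1(m+z)/F_1(m)}{F_2(m+z)/F_2(m)}\to1.$$

Thus $F'_{t,a}(0)$ is constant.

Equation (S7) becomes $F'_{t,a}(z)/F_{t,a}(z)=\kappa(z)+\bar w(t)$. Letting $z\to\infty$ shows that $b(a)-\bar w(t)$ is constant, so $\bar w$ is almost everywhere constant. Taking $z=0$ again shows that $F'_{t,a}(0)$ is constant.

In both cases Assumption 6C gives $d=0$.

*Step 4: consistency.* Fix $\xi$. Apart from the factor $e^{iut}$, the summands of $\widehat Q_{\tilde\theta}(t,\xi)$ and of its gradient are products of two terms. One is the indicator $Y(t)$. The other ranges over a family that is continuous in $\tilde\theta\in\Theta$ and has an integrable envelope. These classes have finite $L^1$ bracketing numbers, so they obey a uniform strong law [21, Theorem 19.4].

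The denominators are bounded away from zero. A second application of the uniform law, to the averages over events, shows that $\widehat\Psi$ and its gradient converge almost surely at this $\xi$, uniformly on $\Theta$.

We have $|\widehat\Psi|\le2$. Its gradient is bounded, uniformly in $\xi$, by

$$4\sup_{t,\tilde\theta}\frac{\sum_jY_j(t)|X_j^*|e^{\tilde\theta^TX_j^*}}{\sum_jY_j(t)e^{\tilde\theta^TX_j^*}},$$

which is almost surely bounded for large $n$. Fubini's theorem and dominated convergence give convergence of $\widehat\Psi$ and its gradient in $\|\cdot\|$, uniformly on $\Theta$. The continuous limiting criterion has the unique zero $\theta$ in the compact set $\Theta$. Hence $\widehat\theta\to\theta$ almost surely.

*Step 5: expansion at the true value.* Suppress the subscript $\theta$. Put $h(t,\xi)=Q(t,\xi)/Q(t,0)$, so that $|h|\le1$, and define

$$G_j(t,\xi)=Y_j(t)e^{\theta^TX_j^*}\{e_\xi(t,X_j^*)-h(t,\xi)\}.$$

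For each $t$, $G_j(t,\xi)$ has mean zero, and $|G_j|\le2e^{\theta^TX_j^*}$. With $\bar G=n^{-1}\sum_jG_j$, we have exactly

$$\widehat R(\xi)=\frac1n\sum_l\Delta_lh(T_l^*,\xi)+\frac1n\sum_l\Delta_l\frac{\bar G(T_l^*,\xi)}{\widehat Q(T_l^*,0)}.$$

Conditioning on subject $l$ gives $E|\bar G(T_l^*,\xi)|^2=O(n^{-1})$, uniformly in $\xi$. Also, $\sup_t|1/\widehat Q(t,0)-1/Q(t,0)|=o_p(1)$. Replacing $\widehat Q$ by $Q$ therefore changes the second sum by $o_p(n^{-1/2})$ in norm.

After this replacement, the second sum is a V-statistic with kernel $\Delta_lG_j(T_l^*,\xi)/Q(T_l^*,0)$. The kernel has a square-integrable bound that does not depend on $\xi$. For $j\ne l$, its mean given subject $l$ is zero, and its mean given subject $j$ is $\int G_j(t,\xi)\,d\Lambda(t)/M(\gamma)$. The diagonal terms and the degenerate part of its Hoeffding decomposition have second moments $O(n^{-2})$, uniformly in $\xi$.

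Define

$$\delta_j(\xi)=\Delta_je_\xi(T_j^*,X_j^*)-D(\xi),$$

$$\eta_j(\xi)=\Delta_jh(T_j^*,\xi)-R(\xi)+\frac1{M(\gamma)}\int_0^\tau G_j(t,\xi)\,d\Lambda(t).$$

Then $\widehat D-D=n^{-1}\sum_j\delta_j$, and $\widehat R-R=n^{-1}\sum_j\eta_j+o_p(n^{-1/2})$ in norm. Because the bounds are uniform in $\xi$, these expansions also hold with argument $\xi^\circ$. Applying the product rule to (3) gives

$$\widehat\Psi(\theta,\cdot)=\frac1n\sum_j\zeta_j+o_p(n^{-1/2}),$$

where

$$\zeta_j(\xi)=\delta_j(\xi)R(\xi^\circ)+D(\xi)\eta_j(\xi^\circ)-\eta_j(\xi)D(\xi^\circ)-R(\xi)\delta_j(\xi^\circ).\tag{S8}$$

The products of two estimation errors are negligible by Hölder's inequality. Indeed, $\widehat D-D$ is an average of bounded centered terms, so it is $O_p(n^{-1/2})$ in $L^4(\Pi)$. The difference $\widehat R-R$ is bounded and tends to zero in $L^2(\Pi)$, so it is $o_p(1)$ in $L^4(\Pi)$.

*Step 6: conclusion.* With probability tending to one, $\widehat\theta$ is interior to $\Theta$ and satisfies

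$$\langle\nabla\widehat\Psi(\widehat\theta,\cdot),\widehat\Psi(\widehat\theta,\cdot)\rangle=0.$$

Expand $\widehat\Psi(\widehat\theta,\cdot)$ along the segment from $\theta$ to $\widehat\theta$. Steps 4 and 5 give

$$\{H+o_p(1)\}(\widehat\theta-\theta)=-\frac1n\sum_j\langle\dot\Psi,\zeta_j\rangle+o_p(n^{-1/2}).$$

Since $H$ is nonsingular, (5) follows. The summands are centered and square integrable, so the central limit theorem gives asymptotic normality, with covariance $H^{-1}\operatorname{Var}(\langle\dot\Psi,\zeta_1\rangle)H^{-1}$. ∎
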